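# The price of not knowing the adversary: optimal rates for constrained online learning and opportunistic approachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best-of-both-worlds algorithms for budget and return-on-investment (ROI) constraints give one guarantee for i.i.d. inputs and a much weaker one for all other inputs. We ask what it costs to do as well as a learner who is told which set of environments the adversary uses. Under bandit feedback with $K$ arms and $T$ rounds, the answer is $\tilde\Theta(K^{1/3}T^{2/3})$ for budget and ROI, and $\tilde\Theta(K^{1/4}T^{3/4})$ for two or more general constraints. The algorithms need no Slater condition, and the lower bounds hold even with a constant Slater margin. The same method shows that the optimal exponent of opportunistic Blackwell approachability is $1/3$. We attain it in polynomial time, even with outliers. This answers both open questions of Marinov, Mohri, Okoroafor, Schneider and Zimmert.

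## 1. Problems and results

Throughout, $T\ge2$, and $c$ denotes a positive constant that may change from line to line. The notation $\tilde O$ hides powers of $\log(KmT/\delta)$.

### 1.1 Long-term constraints

There are $K$ arms and $m$ constraints. In round $t$, an adaptive adversary chooses a distribution for the rewards $F_t\in[0,1]^K$ and the constraint values $G_t\in[-1,1]^{m\times K}$. Its mean is $q_t=(f_t,g_t)$. The learner simultaneously chooses an arm $i_t$.

The *budget–ROI problem* of Castiglioni, Celli and Kroer [1] is the case $G_t=(C_t-\rho,\;C_t-F_t)$. Here $C_t\in[0,1]^K$ are costs, and there is a void arm with zero reward and cost.

We consider three kinds of feedback:

- **Exact:** the input equals its mean and is revealed after the round.
- **Noisy:** the whole random input is revealed.
- **Bandit:** only $F_t(i_t)$ and $G_t(i_t)$ are revealed.

Let $Q=\operatorname{conv}\{q_1,\dots,q_T\}$, and define
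$$\mathrm{OPT}(f,g)=\max\{f\cdot p:\ p\in\Delta_K,\ gp\le0\},\qquad V=\inf_{q\in Q}\mathrm{OPT}(q),$$
$$\mathrm{Reg}=TV-\sum_tF_t(i_t),\qquad \mathrm{Viol}=\max_j\Big(\sum_tG_{t,j}(i_t)\Big)^+ .$$
We assume only that the linear program of each $q\in Q$ is feasible. This is automatic in the budget–ROI problem.

For i.i.d. inputs, $V$ is the standard stochastic benchmark. In general, it is the value of the game in which $Q$ is announced in advance. A learner who knows $Q$ gets $\tilde O(\sqrt T)$ regret and violation (Section 6). No learner with $o(T)$ violation can guarantee a larger limiting average reward, because the adversary can repeat a near-minimizer of $\mathrm{OPT}$.

**Previous results.** The best distribution that is feasible in hindsight is an unattainable benchmark [5]. The algorithms of [1,2] have $\tilde O(\sqrt T)$ regret on i.i.d. inputs. Otherwise they guarantee an $\alpha/(1+\alpha)$ fraction of the optimum, where $\alpha$ is the margin of a single safe policy. Later work removes the need for Slater's condition on stochastic inputs [3,4], or interpolates between the two worlds with competitive ratios [16].

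Devanur et al. [6] attain the analogue of $V$ when its value is given and each input is seen before acting. For one budget, Braverman et al. [7] obtain $\tilde O(T^{3/4})$ regret against a benchmark that re-optimizes in windows of length $\sqrt T$. Their lower bound concerns that stronger benchmark. I know of no lower bound above $\sqrt T$ for $V$.

Define $\beta$ by the following table.

| Feedback | One constraint, or budget–ROI | General $m\ge2$ |
|---|---|---|
| Exact | $1/2$ | $2/3$ |
| Noisy or bandit | $2/3$ | $3/4$ |

**Theorem 1.** In each case, an algorithm that knows neither $Q$ nor $V$ achieves $\max(\mathrm{Reg},\mathrm{Viol})=\tilde O(K^{1-\beta}T^\beta)$ with probability $1-\delta$. Given a void arm, budgets can be enforced surely, at the cost of a factor $O(1+1/\rho)$ in the regret.

**Theorem 2.** All four exponents are optimal. In each case, an oblivious adversary forces every learner to have $\mathbb E[\mathrm{Reg}+\mathrm{Viol}]$ at least:

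1. $c_\eta T^{\beta-\eta}$, for any $\eta>0$, with a number of arms depending only on $\eta$;
2. $T^\beta/\operatorname{polylog}T$, with $\operatorname{polylog}T$ arms;
3. $K^{1-\beta}T^\beta/\operatorname{polylog}T$ under bandit feedback, whenever $\operatorname{polylog}T\le K\le T$.

The hard instances have one budget (with or without ROI) or two budgets. They have $\rho=1/4$ and a known policy that is safe with margin $1/16$ in every round. The bandit bounds hold even for deterministic inputs.

### 1.2 Opportunistic approachability

Bernstein, Mannor and Shimkin [8] posed the same question for arbitrary vector-payoff games. We use the finite-time definitions of Marinov et al. [9].

The learner plays $p_t$ in a convex body $P\subset\mathbb R^{d_P}$. The adversary plays $\ell_t$ in a compact convex set $L\subset\mathbb R^{d_L}$, and $\ell_t$ is then revealed. The payoff $u(p,\ell)$ is bi-affine, with $\|u\|_2\le1$. Given a response function $p^*:L\to P$, put
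$$S(Q)=\operatorname{conv}\{u(p^*(\ell),\ell):\ell\in Q\},\qquad Q_\varepsilon=\bigcap_{I\subseteq[T],\,|I|\ge(1-\varepsilon)T}\operatorname{conv}\{\ell_t:t\in I\},$$
$$\mathrm{Err}=\operatorname{dist}\Big(\frac1T\sum_tu(p_t,\ell_t),\ S(Q_\varepsilon)\Big).$$
We take $0\le\varepsilon<1/(d_L+1)$, so $Q_\varepsilon\neq\emptyset$ by Helly's theorem. The case $\varepsilon=0$ is called *strict*, and the case $\varepsilon>0$ is called *statistical*.

Ignoring dimension factors, [9] proves the rate $T^{-1/3}+\varepsilon^{1/3}$. It also proves the strict rate $T^{-1/2}$ for scalar payoffs or $d_L\le2$. It leaves two questions:

1. Is $T^{-1/2}$ achievable in the strict case in general, or is $T^{-1/3}$ a lower bound?
2. Is the statistical case fundamentally harder? In particular, does it admit an efficient algorithm with any polynomial rate?

**Theorem 3.**

**(a)** For every $\eta>0$ there is a fixed game, with payoffs in $\mathbb R^3$, with the following property. For all $T$, all $\varepsilon$ and every randomized learner, some fixed sequence forces
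$$\mathbb E\,\mathrm{Err}\ge c_\eta\,(1/T+\varepsilon)^{1/3+\eta}.$$
With $d_P,d_L=\operatorname{polylog}T$, the bound improves to $(1/T+\varepsilon)^{1/3}/\operatorname{polylog}T$.

**(b)** For every game and response function, a randomized polynomial-time algorithm achieves, with probability $1-1/T$,
$$\mathrm{Err}=O\big((d_P\log T/T)^{1/3}+(d_Pd_L^2\,\varepsilon)^{1/3}\big).$$

In (b), the algorithm uses real arithmetic, an oracle for $p^*$, and a separation oracle for $P$ with known inner and outer balls. For the strict case, the arXiv version of [9] has an efficient rate of $T^{-1/4}$, and its proceedings abstract announces $T^{-1/3}$. The main new content of (b) is the statistical case.

**Idea of the lower bounds.** For each vector $z$ of $k$ Lagrange multipliers there is a good mixed action. We place an independent secret at each point of a grid of spacing about $1/n$. The relevant multiplier follows a random walk through about $n^k$ grid points. The learner must either relearn a secret at each point or lose about $1/n$ per round. The difficulty is to arrange this with few arms, and the next section resolves it.

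## 2. Comparing integers in bounded dimension

An *$(n,D,\gamma)$-code* consists of distributions $\phi_b\in\Delta_D$ and vectors $\mathsf S_a,\mathsf E_a\in[-1,1]^D$, indexed by $n$ consecutive integers. We require $\mathsf S_a\cdot\phi_a=\mathsf E_a\cdot\phi_a=0$ and, for $b\ne a$,
$$\operatorname{sign}(b-a)\,\mathsf S_a\cdot\phi_b\ge\gamma,\qquad \mathsf E_a\cdot\phi_b\ge\gamma .$$

**Lemma 4.** For every $n\ge2$ there are codes with:

(i) $D=2(M+3)$ and $\gamma\ge n^{-\ln100/\ln M}/(200(M+3))$, for any integer $M\ge2$;

(ii) $D=O(\log^5n)$ and $1/\gamma=O(\log^7n)$.

*Proof.* It suffices to find $x_b,s_a,e_a\in[-1,1]^{D'}$ that satisfy the same relations with margin $\gamma'$. Indeed, take
$$\phi_b=(\mathbf 1+x_b,\mathbf 1-x_b)/(2D'),\qquad \mathsf S_a=(s_a,-s_a),\qquad \mathsf E_a=(e_a,-e_a).$$
This is a code with $D=2D'$ and $\gamma=\gamma'/D'$. Index by $0,\dots,n-1$.

(i) Write $b$ with $h=\lceil\log_Mn\rceil$ base-$M$ digits $b_1,\dots,b_h$, most significant first. Let $\kappa=1/10$ and $J_{vw}=\operatorname{sign}(w-v)$. With $\mathbf e_v$ the standard basis of $\mathbb R^M$, put
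$$Y(b)=\sum_j\kappa^j\mathbf e_{b_j},\qquad X(b)=\sum_{i<j}\kappa^{i+j}J_{b_ib_j}.$$
Define the following vectors in $[-1,1]^{M+3}$:
$$x_b=(Y(b),X(b),\|Y(b)\|^2,1),$$
$$s_a=(J^\top Y(a),-1,0,X(a)),\qquad e_a=(-2Y(a),0,1,\|Y(a)\|^2).$$
Then $e_a\cdot x_b=\|Y(a)-Y(b)\|^2$. Since $J$ is antisymmetric,
$$s_a\cdot x_b=\sum_i\kappa^{2i}J_{a_ib_i}+\sum_{i<j}\kappa^{i+j}(J_{a_ib_j}-J_{b_ib_j})+\sum_{i>j}\kappa^{i+j}(J_{a_ib_j}-J_{a_ia_j}).$$
Both products vanish when $a=b$.

Otherwise, let $r$ be the first position where $a$ and $b$ differ. Every term with $\min(i,j)<r$ vanishes. The $(r,r)$ term is $\kappa^{2r}\operatorname{sign}(b-a)$. The remaining terms have total absolute value at most
$$2\kappa^{2r}\big((10/9)^2-1\big)<\kappa^{2r}/2.$$
Also, coordinate $a_r$ of $Y(a)-Y(b)$ is at least $\frac89\kappa^r$. So $\gamma'=100^{-h}/2$ works.

(ii) We use the standard method of fingerprinting prefixes. Write the integers with $h=\lceil\log_2n\rceil$ bits. By Hoeffding's inequality and a union bound, for some $D_0=O(h^5)$ there are vectors $\xi_v\in\{\pm1\}^{D_0}$, one for each binary string $v$ of length at most $h$, such that $|\xi_v\cdot\xi_{v'}|\le D_0/(4h^2)$ for $v\ne v'$.

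Let $b|j$ be the length-$j$ prefix of $b$, and let $a^{(j)}$ be $a|j$ with its last bit flipped. Put
$$x_b=\frac1h\sum_j\xi_{b|j},\qquad s_a=\frac1{hD_0}\sum_j(-1)^{a_j}\xi_{a^{(j)}},\qquad e_a=\frac1{hD_0}\sum_j\xi_{a^{(j)}}.$$
The string $a^{(j)}$ is a prefix of $b$ exactly when $j$ is the first position where $a$ and $b$ differ. Hence $h^2s_a\cdot x_b$ is within $1/4$ of $\operatorname{sign}(b-a)$, and $h^2e_a\cdot x_b$ is within $1/4$ of $\mathbf 1[b\ne a]$. Append the coordinates $1$, $-s_a\cdot x_a$ and $-e_a\cdot x_a$ to $x_b$, $s_a$ and $e_a$, respectively. This gives $\gamma'=1/(2h^2)$. ∎

## 3. The hard game

Fix $k\in\{1,2\}$, integers $n\ge1$ and $A\ge2$, and a $(2n+1,D,\gamma)$-code indexed by $-n,\dots,n$.

An *arm* is a tuple $x=(x_1,\dots,x_k,y,w)\in[D]^k\times[A]\times\{\pm1\}$. An *input* $\ell$ consists of functions $\ell^0,\dots,\ell^k$ from arms to $[-3,3]$. Its loss at $z\in\mathbb R^k$ is
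$$\ell(z,x)=\ell^0(x)+\sum_{j=1}^kz_j\ell^j(x).$$
We extend functions on arms linearly to distributions.

A *site* is a point $a\in\{-n,\dots,n\}^k$. Its location $\zeta(a)\in Z:=[0,\frac12]^k$ is given by $\zeta_j(a)=\frac14+\frac{a_j}{4n}$. For $z\in\mathbb R^k$, let $b(z)$ be a site whose location is nearest to $z$. Given a *secret* $\sigma_a\in[A]$ for each site, define
$$\pi(z)=\phi_{b_1(z)}\otimes\dots\otimes\phi_{b_k(z)}\otimes\delta_{\sigma_{b(z)}}\otimes\mathrm{Unif}\{\pm1\}.$$
An input is *valid at $z$* if $\ell(z,\pi(z))\le0$.

**Proposition 5.** In each case below, for every learner there are secrets and an oblivious adversary such that the learner's plays $x^{(t)}$ satisfy
$$\mathbb E\max_{z\in Z}\sum_{t=1}^T\ell_t(z,x^{(t)})\ge\frac{c\,\gamma^2\,T}{n\ln(2n)}.\tag{1}$$

**(a)** *Exact feedback, with mixed plays allowed.* Here $A=2$, $r\in[T]$ and $n=\lfloor(T/r)^{1/(k+1)}\rfloor$. At each $z\in\mathbb R^k$, at most $r-1$ inputs are invalid.

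**(b)** *Bandit feedback.* Here $2\le A\le T$ and $n=\lfloor(T/A)^{1/(k+2)}\rfloor$. The inputs are deterministic and valid everywhere.

**(c)** *Noisy feedback.* Here $A=2$ and $n$ is as in (b). The inputs are independent, and their means are valid everywhere.

### Step 1: localizing at a site

Put $\vartheta=\gamma/(8n)$ and
$$H_a(z,x)=\sum_j(z_j-\zeta_j(a))\,\mathsf S_{a_j}(x_j),\qquad U_a(x)=\frac1k\sum_j\mathsf E_{a_j}(x_j).$$
Note that $H_a(\zeta(a),\cdot)=0$. If $b_j(z)\ne a_j$, then $z_j-\zeta_j(a)$ has the sign of $b_j(z)-a_j$ and magnitude at least $1/(8n)$. The code therefore gives
$$\begin{aligned}b(z)=a&\implies H_a(z,\pi(z))=U_a(\pi(z))=0,\\ b(z)\ne a&\implies H_a(z,\pi(z))\ge\vartheta,\quad \gamma/2\le U_a(\pi(z))\le1.\end{aligned}\tag{2}$$

### Step 2: a martingale that visits many sites

Let $\tau=\lceil n^2/16\rceil$. Let $W_0=0,W_1,\dots,W_{\tau-1}$ be a walk on $\mathbb Z^k$ whose coordinates take independent uniform $\pm1$ steps. We have $\Pr(W_l=0)\le(l+1)^{-k/2}$. So the expected number of ordered pairs $(i,j)$ with $W_i=W_j$ is at most $2\tau g$, where $g=\sum_{l=1}^\tau l^{-k/2}$.

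By Markov's inequality, this number is at most $8\tau g$ with probability at least $3/4$. In that case, Cauchy–Schwarz shows that the walk visits at least $N=\lceil\tau/(8g)\rceil$ distinct points. For $k=1$ we have $\sqrt\tau\le g\le2\sqrt\tau$, and for $k=2$ we have $1\le g\le1+\ln\tau$. Thus
$$c\,n^k/\ln(2n)\le N\le n^k\le T.$$

Freeze the walk if it reaches $\|W\|_\infty=n$. By Kolmogorov's inequality, this has probability at most $k(\tau-1)/n^2\le1/8$. The frozen walk is a martingale on the sites, and it visits at least $N$ of them with probability at least $1/2$.

Divide time into $N$ phases of $B=\lfloor T/N\rfloor\ge T/(2N)$ rounds. Phase $i$ uses the $i$-th distinct site visited by the walk. If there is no such site, and in leftover rounds, the input is zero. All other randomness is independent of the walk.

Let $z^*=\zeta(W_{\tau-1})$. In a phase with site $a$, the pair $(\ell_t,x^{(t)})$ depends on the walk only up to its first visit to $a$. Condition on that part of the walk and on all other randomness. By optional stopping, the conditional mean of $z^*$ is $\zeta(a)$. Losses are affine in $z$, so the phase has the same expected loss at $z^*$ as at $\zeta(a)$.

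Consequently, if every phase that has a site has conditional expected loss at least $\chi\ge0$ *at its own location*, then
$$\mathbb E\max_{z\in Z}\sum_t\ell_t(z,x^{(t)})\ge N\chi/2.\tag{3}$$

### Step 3: proof of (a)

In a phase with site $a$, use the inputs
$$\ell^{\rm hold}=\vartheta U_a-H_a,\qquad \ell^{\rm cut}_s=\tfrac\gamma2\,\mathbf 1[y\ne s]-U_a\quad(s=1,2).$$
Let $\vartheta'=\vartheta/(1+\vartheta)$. In each round, with probability $\vartheta'$ play a cut with a fresh uniform $s$, and otherwise play $\ell^{\rm hold}$. After $r$ cuts, play zero for the rest of the phase. Define $\sigma_a$ to be the symbol of the last cut, or arbitrarily if there is none.

By (2), $\ell^{\rm hold}$ is valid everywhere. The input $\ell^{\rm cut}_s$ is valid at $z$ unless $b(z)=a$ and $s\neq\sigma_a$. Each site is used in at most one phase, so at most $r-1$ inputs are invalid at any given $z$.

While fewer than $r$ cuts have occurred, *every* play $x$ has expected loss at $\zeta(a)$ equal to
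$$(1-\vartheta')\vartheta\,U_a(x)+\vartheta'\big(\gamma/4-U_a(x)\big)=\vartheta'\gamma/4 .$$
So the phase has expected loss $\frac\gamma4\,\mathbb E\min(r,X)$, where $X\sim\mathrm{Bin}(B,\vartheta')$. Using $1-e^{-v}\ge\frac12\min(v,1)$,
$$\mathbb E\min(r,X)\ge r(1-\mathbb Ee^{-X/r})\ge r(1-e^{-\vartheta'B/(2r)})\ge\tfrac14\min(r,\vartheta'B).$$
Thus (3) is at least $c\gamma\min(rN,\gamma T/n)$. Since $T/r\le(2n)^{k+1}$, we have $rN\ge cT/(n\ln 2n)$. This proves (1) on average over the adversary's randomness, and hence for some fixed outcome of it.

### Step 4: proof of (b) and (c)

Choose the secrets independently and uniformly. Let $\Delta=\min\big(\vartheta,\sqrt{A/(64B)}\big)$, and let the $\xi_t$ be independent and uniform on $[-1,1]$.

For (b), a phase with site $a$ uses
$$\ell_t(z,x)=w\xi_t+\Delta(1-\xi_t^2)\,\mathbf 1[y\ne\sigma_a]-H_a(z,x).$$
The first term vanishes under $\pi(z)$. By (2) and $\Delta\le\vartheta$, every realization is valid everywhere.

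Reveal $a$ to the learner. Apart from known terms, a pull returns a single number. This number is uniform on $[-1,1]$ if $y=\sigma_a$. Otherwise it has the law $\nu$ of $\xi+\Delta(1-\xi^2)$, with $\xi$ uniform. This map is a bijection of $[-1,1]$ with derivative $1-2\Delta\xi$, so
$$\mathrm{KL}(\nu\,\|\,\mathrm{Unif})=\mathbb E[-\ln(1-2\Delta\xi)]\le\mathbb E[2\Delta\xi+4\Delta^2\xi^2]=\tfrac43\Delta^2.$$

We now use the argument of Auer et al. [15], conditionally on the history before the phase. Let $\mathbb P_s$ be the law of the phase when $\sigma_a=s$. Let $\mathbb P_0$ be its law when every observation has law $\nu$. Let $n_s$ count the pulls with $y=s$. The chain rule gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_s)\le\frac43\Delta^2\,\mathbb E_0n_s$. By Pinsker's and Jensen's inequalities,
$$\frac1A\sum_s\frac{\mathbb E_sn_s}B\le\frac1A+\sqrt{\frac{2\Delta^2B}{3A}}\le\frac34.\tag{4}$$
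At $\zeta(a)$, a pull has expected loss $\frac23\Delta\,\mathbf 1[y\ne\sigma_a]$. So we may take $\chi=\Delta B/6$.

For (c), use the same formula with an independent copy of $\xi_t$ for each of the four pairs $(y,w)$. The mean input $\frac23\Delta\mathbf 1[y\ne\sigma_a]-H_a$ is valid everywhere. With full feedback, $\mathrm{KL}(\mathbb P_0\|\mathbb P_s)\le\frac83\Delta^2B\le\frac1{12}$. The left side of (4) is then at most $\frac12+\sqrt{1/24}<\frac34$, so again $\chi=\Delta B/6$.

In both cases, (3) is at least $T\Delta/24$. Since $T/A\le(2n)^{k+2}$, we have $A/B\ge AN/T\ge c/(n^2\ln2n)$. This gives (1). Finally, fix the walk and the secrets by averaging, and in (b) also fix the $\xi_t$. ∎

## 4. The lower-bound theorems

**Proof of Theorem 2.** Apply Proposition 5, with $r=1$ in case (a). Use $k$ budgets with $\rho=1/4$. Give the arms rewards and costs
$$F_t=\tfrac12-\ell_t^0/48\in[\tfrac7{16},\tfrac9{16}],\qquad C_{t,j}=\tfrac14+\ell^j_t/48\in[\tfrac3{16},\tfrac5{16}],$$
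and add a void arm. An equal mixture of the void arm and any other arm satisfies the budget and ROI constraints with margin $1/16$.

By validity and linearity, for every $q\in Q$ and every $z\ge0$, the distribution $\pi(z)$ has expected Lagrangian $F-\sum_jz_j(C_j-\rho)$ at least $1/2$. Linear programming duality gives $\mathrm{OPT}(q)\ge1/2$. An optimal solution has cost at most $1/4$, so it also satisfies ROI. Hence $V\ge1/2$, with or without the ROI constraint.

Any learner for this instance gives a learner for the hard game: replace each void pull by an arbitrary arm. For all $z\in Z$,
$$\tfrac12-F_t(i_t)+\sum_jz_j(C_{t,j}(i_t)-\rho)\ge\ell_t(z,x^{(t)})/48 .$$
This is an equality for ordinary arms. For the void arm, the left side is at least $1/4$ and the right side is at most $1/8$. Summing over $t$ and using $\sum_jz_j\le1$ gives
$$\mathbb E[\mathrm{Reg}+\mathrm{Viol}]\ge c\gamma^2T/(n\ln2n).$$

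Take $k=1$ for the first column of the table and $k=2$ for the second. The choices of $n$ in Proposition 5 give $T/n\ge T^\beta$. The three statements follow:

1. Use Lemma 4(i), with $A=2$ and $M$ so large that $2\ln100/\ln M<\eta$.
2. Use Lemma 4(ii) on $2T+1$ indices, with $A=2$.
3. Use the same code with $A=\lfloor(K-1)/(2D^k)\rfloor$. Then $T/n\ge A^{1-\beta}T^\beta$.

Duplicate arms or constraints to reach exactly $K$ and $m$. ∎

**Proof of Theorem 3(a).** Take $k=A=2$. Let $P$ be the simplex over the arms, let $L$ be the cube of all inputs, and set
$$u(p,\ell)=\tfrac16\big(\ell^0(p),\ell^1(p),\ell^2(p)\big),\qquad p^*(\ell)\in\arg\min_p\max_{z\in Z}\ell(z,p).$$
This game depends only on $D$. Apply Proposition 5(a) with $r=\lfloor\varepsilon T\rfloor+1$.

For each $z$, the inputs valid at $z$ form a convex set that contains all but at most $\varepsilon T$ of the $\ell_t$. This set therefore contains $Q_\varepsilon$. So every $\ell\in Q_\varepsilon$ satisfies $\max_{z\in Z}\min_p\ell(z,p)\le0$. By the minimax theorem, $\ell(z,p^*(\ell))\le0$ for all $z\in Z$.

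Thus $(1,z)\cdot s\le0$ for all $s\in S(Q_\varepsilon)$ and $z\in Z$. Since $\|(1,z)\|\le2$,
$$\mathbb E\,\mathrm{Err}\ge\frac1{12T}\,\mathbb E\max_{z\in Z}\sum_t\ell_t(z,p_t)\ge\frac{c\gamma^2}{n\ln2n}.$$
Here $1/n\ge(r/T)^{1/3}$ and $r/T\ge\frac12(1/T+\varepsilon)$. Lemma 4(i), with $2\ln100/\ln M<\eta$, gives the first claim. Lemma 4(ii) gives the second. ∎

## 5. Efficient opportunistic approachability

The next lemma is a log-concave variant of optimistic exponential weights with a correction term [11].

**Lemma 6.** Let $P$ be a convex body of dimension $d$. Let $v_t:P\to[0,1]$ be affine losses, with weights $w_t\in[0,1]$ known before round $t$. There is an online algorithm such that, for all $n\ge1$, $p\in P$ and $s\in[0,1]$,
$$\sum_{t\le n}w_t(v_t(p_t)-s)\le2\sum_{t\le n}w_t(v_t(p)-s)^++2(d+1)\ln n+5.$$

*Proof.* Put $h_t(p,s)=(v_t(p)-s)^+$. Let $\mu_t$ be the log-concave distribution on $P\times[0,1]$ with density proportional to
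$$\exp\Big(-\frac s2\sum_{i\le t}w_i-\sum_{i<t}w_ih_i(p,s)\Big).$$
Play $p_t=\mathbb E_{\mu_t}p$.

Let $\Phi_t$ be the uniform average of $\exp(-\sum_{i\le t}w_i(s/2+h_i))$ over $P\times[0,1]$. Use $e^{-v}\le1-v/2$ on $[0,1]$ in the numerator below, and Jensen's inequality in the denominator:
$$\frac{\Phi_t}{\Phi_{t-1}}=\frac{\mathbb E_{\mu_t}e^{-w_th_t}}{\mathbb E_{\mu_t}e^{w_ts/2}}\le e^{-\frac{w_t}2\mathbb E_{\mu_t}(h_t+s)}\le e^{-w_tv_t(p_t)/2}.$$

Now shrink $P\times[0,1]$ toward $(p,s)$ by the factor $1/n$. The copy has relative volume $n^{-d-1}$. On it, $s$ changes by at most $1/n$ and each $h_t$ by at most $2/n$. Hence
$$\ln\Phi_n\ge-\sum_{t\le n}w_t\big(s/2+h_t(p,s)\big)-(d+1)\ln n-\tfrac52 .$$
Combining the two bounds with $\Phi_0=1$ proves the lemma. ∎

We use two published results:

- The mean of a log-concave density can be approximated to inverse-polynomial accuracy in randomized polynomial time [13].
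- There is an absolute constant $C_0$ with the following property [12]. Given $J$ points in $\mathbb R^d$, a randomized polynomial-time algorithm finds, with high probability, a point such that every closed halfspace containing it contains at least $J/(C_0d^2)$ of the given points.

**Proof of Theorem 3(b).** We use the block structure of [9] and maximin targets as in [10]. The new step is to find such a target inside $Q_\varepsilon$. Put
$$r=\lfloor\varepsilon T\rfloor,\quad J=1+\lceil C_0d_L^2r\rceil,\quad\Gamma=(d_P+2)(J+\ln T),\quad B=\lceil\Gamma^{2/3}T^{1/3}\rceil .$$
We prove $\mathrm{Err}=O((\Gamma/T)^{1/3})$. This is trivial if $\Gamma\ge T$, so assume $\Gamma<T$. Then $\Gamma\le B\le T$.

In each block of $B$ rounds, fix a direction $\lambda$ in the unit ball. Let $v(p,\ell)=(1+\lambda\cdot u(p,\ell))/2$. Run a fresh copy of Lemma 6 on the losses $v(\cdot,\ell_t)$, with unit weights.

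*Choosing a target.* At the end of the block, let $I_1$ be its set of rounds. For $i=1,\dots,J$, do the following.

1. Compute $\nu_i=\min_p\max_{t\in I_i}v(p,\ell_t)$.
2. Find $m_i\in\operatorname{conv}\{\ell_t:t\in I_i\}$ with $\min_pv(p,m_i)=\nu_i$, supported on at most $d_P+2$ rounds. It exists by the minimax theorem and Carathéodory's theorem, applied in the space of affine functions of $p$.
3. Delete these rounds from $I_i$ to obtain $I_{i+1}$.

The sets $I_1,\dots,I_J$ are nonempty because $B\ge\Gamma$, and $\nu_1\ge\dots\ge\nu_J$. Let $m^*$ be the point returned by [12] on $m_1,\dots,m_J$. Every closed halfspace containing $m^*$ contains more than $r$ of the $m_i$. In particular, $m^*\in\operatorname{conv}\{m_i\}$, so $v(p,m^*)\ge\nu_J$ for all $p$.

The $m_i$ have disjoint supports. Hence every closed halfspace containing $m^*$ contains $\ell_t$ for more than $r$ rounds $t$. By the separation theorem, $m^*\in Q_\varepsilon$. The block's target is $u^*=u(p^*(m^*),m^*)\in S(Q_\varepsilon)$.

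Apply Lemma 6 with $s=\nu_J$ and with $p$ a minimizer in the last game. Only the deleted rounds contribute positive parts, and there are at most $(J-1)(d_P+2)$ of them. So the block residual $e=\sum_t(u(p_t,\ell_t)-u^*)$ satisfies
$$\lambda\cdot e\le2\sum_t\big(v(p_t,\ell_t)-\nu_J\big)=O(\Gamma),\qquad\|e\|\le2B.$$

*Choosing directions.* Choose $\lambda$ by projected online gradient ascent on the residuals of the $\lfloor T/B\rfloor$ full blocks. Its regret bound gives
$$\Big\|\sum_{\rm blocks}e\Big\|\le\sum_{\rm blocks}\lambda\cdot e+2\sqrt{BT}.$$
Assign the first block's target to the leftover rounds, which adds at most $2B$. The average of all targets lies in $S(Q_\varepsilon)$, so
$$T\cdot\mathrm{Err}=O\big(\Gamma T/B+\sqrt{BT}\big)=O(\Gamma^{1/3}T^{2/3}).$$

It suffices to compute the means and the game solutions to within $1/T$ in loss, which adds $O(1)$ to the total. Each step is then polynomial, and $p^*$ is called once per block. A union bound over the randomized subroutines completes the proof. ∎

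## 6. Proof of Theorem 1

Assume $K\le T$, since otherwise the bound is trivial. A bandit algorithm also handles noisy feedback. Write $\mathrm{Viol}(I)$ for the violation on a set $I$ of rounds.

### Removing Slater's condition

The algorithm runs in stages $s=0,1,\dots$, and stage $s$ uses the scale $\Lambda=2^s$. We will ensure that every prefix $I$ of a stage satisfies
$$\sum_{t\in I}(V-F_t(i_t))+\Lambda\,\mathrm{Viol}(I)\le\Lambda R,\tag{5}$$
for a known $R\ge1$. A stage ends as soon as its own violation reaches $3R$.

By (5), a completed stage $s$ earns a surplus $\sum_t(F_t(i_t)-V)\ge2^{s+1}R$. This covers the largest possible deficit of stage $s+1$. So the regret is at most $R$ at all times.

A surplus cannot exceed $T$, so at most $\log_2T$ stages are completed. The violation is therefore at most $R':=(3R+1)(1+\log_2T)$ at all times.

For hard budgets, switch to the void arm once a remaining budget falls below $1$. If this happens after round $t$, then $\rho(T-t)\le R'+1$. The extra regret is at most $(R'+1)/\rho$.

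### Inside a stage

Let $\Theta=\{\theta\in\mathbb R^m_{\ge0}:\|\theta\|_1\le1\}$. Choose $\theta_t\in\Theta$ by exponential weights on the $m+1$ vertices of $\Theta$, with gains $\theta\cdot G_t(i_t)$, updating once every $B$ rounds. The standard regret bound gives, on every prefix $I$,
$$\mathrm{Viol}(I)\le\sum_{t\in I}\theta_t\cdot G_t(i_t)+\tilde O(\sqrt{BT}).$$

Define the loss $L_t(i)=-F_t(i)/\Lambda+\theta_t\cdot G_t(i)\in[-2,1]$. Then (5) holds with $R=E+\tilde O(\sqrt{BT})$, provided that
$$\sum_{t\in I}\big(L_t(i_t)+V/\Lambda\big)\le E.\tag{6}$$
For each $\theta\in\Theta$, the minimax theorem gives
$$\min_p\max_{(f,g)\in Q}\big(-f\cdot p/\Lambda+\theta\cdot gp\big)=\max_{(f,g)\in Q}\min_p\big(-f\cdot p/\Lambda+\theta\cdot gp\big)\le-V/\Lambda.\tag{7}$$
Let $p_\theta$ be a minimizer on the left. A learner who knows $Q$ can play $p_{\theta_t}$ with $B=1$. This gives the bound $\tilde O(\sqrt T)$ claimed in Section 1.

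Without knowing $Q$, we give each round one of $N$ *labels* before playing it, and run a separate learner for each label.

- Under bandit feedback, use anytime EXP3-IX [14]. Its regret after $n$ rounds is $O(\sqrt{Kn}\log(K/\delta))$ with probability $1-\delta$, even against adaptive adversaries. Apply Azuma's inequality and a union bound over copies, prefixes and arms. The total loss then exceeds the conditional mean loss of any choice of one distribution per label by at most $\tilde O(\sqrt{KNT})$.
- Under exact feedback, use Lemma 6 and sample $i_t\sim p_t$. Sampling adds $\tilde O(\sqrt T)$.

**General constraints.** Take $B=\lceil T/N\rceil$ and label each round by its block. Within a block $\theta$ is fixed, so compare with $p_\theta$. Under exact feedback, apply Lemma 6 with $v_t=(L_t+2)/3$, unit weights and $s=(2-V/\Lambda)/3$. The positive parts vanish by (7). We obtain
$$R=\tilde O\big(T/\sqrt N+\sqrt{KNT}\big)\ \ \text{(bandit)},\qquad R=\tilde O\big(T/\sqrt N+KN\big)\ \ \text{(exact)}.$$
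The choices $N=\lceil(T/K)^{1/2}\rceil$ and $N=\lceil(T/K)^{2/3}\rceil$, respectively, give the second column of the table.

**One constraint, or budget–ROI.** Take $B=1$. Let $y_t(i)=(F_t(i),G_t(i))$ for one constraint, and $y_t(i)=(F_t(i),C_t(i))$ for budget–ROI. Then
$$L_t(i)=\omega_t\cdot y_t(i)+\kappa_t,$$
where $\omega_t\in\mathbb R^2$ and $\kappa_t\in\mathbb R$ depend only on $\theta_t$ and $\Lambda$, and $\|\omega_t\|\le3$.

Fix $N$ equally spaced unit vectors in the plane. Label round $t$ by the vector $e$ closest in direction to $\omega_t$. Replacing $\omega_t$ by $\|\omega_t\|e$ changes any loss by at most $3\sqrt2\,\pi/N\le14/N$.

Let $y_q(p)$ be the mean of $y$ under $q$ and $p$. Let $p_e$ attain $\nu_e=\min_p\max_{q\in Q}e\cdot y_q(p)$. By (7), every round labelled $e$ satisfies
$$\|\omega_t\|\nu_e+\kappa_t\le-V/\Lambda+14/N.$$
So $p_e$ has mean loss at most $-V/\Lambda+28/N$ in all these rounds. We use it as the bandit comparator.

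Under exact feedback, apply Lemma 6 with
$$v_t(p)=\frac{2+e\cdot y_t(p)}4,\qquad w_t=\frac{\|\omega_t\|}3,\qquad s=\frac{2+\nu_e}4,\qquad p=p_e.$$
This gives $\sum_t\|\omega_t\|(e\cdot y_t(p_t)-\nu_e)=O(K\log T)$ for each label. Hence (6) yields
$$R=\tilde O\big(T/N+\sqrt{KNT}\big)\ \ \text{(bandit)},\qquad R=\tilde O\big(T/N+KN\big)\ \ \text{(exact)}.$$
The choices $N=\lceil(T/K)^{1/3}\rceil$ and $N=\lceil(T/K)^{1/2}\rceil$, respectively, give the first column. ∎

### The classical guarantees are retained

Suppose that $g_t\hat p\le0$ for all $t$. Use $\hat p$ as the comparator for every label. The bandit proof then holds verbatim with $f_t\cdot\hat p$ in place of $V$.

If $p^\circ$ is safe with margin $\alpha$, we may take $\hat p=(p^\circ+\alpha p)/(1+\alpha)$ for any $p$, as in [1]. So the bandit algorithms of Theorem 1 simultaneously earn an $\alpha/(1+\alpha)$ fraction of the best fixed distribution's reward, up to the same additive term.

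If only comparators of this kind are wanted, one label and $B=1$ suffice. This gives both guarantees of [1] with additive error and violation $\tilde O(\sqrt{KT})$, independent of $\alpha$ and without weak adaptivity (compare [3,4]). Adapting to the two classical worlds therefore costs $\sqrt T$, while Theorem 2 shows that, under bandit feedback, adapting to every set of environments costs polynomially more.

## 7. What remains open

For a fixed number of arms, our lower bounds lose $O(1/\log K)$ in the exponent. Some dependence on dimension is unavoidable, given the $d_L\le2$ result of [9]. We have not determined the optimal dependence on $K$ under exact or noisy feedback, nor the rate of opportunistic approachability for general payoffs in $\mathbb R^2$. Our hard instances are general budget–ROI problems, so particular auction formats may be easier.
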